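\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{MAIN}{Theorem}
\renewcommand{\theMAIN}{\Alph{MAIN}}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{RMK}[THM]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Clean intersections of $\mathbb{RP}^n$ with its Hamiltonian images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonciocat used a truncated Floer homotopy type to constrain clean intersections $\{p\}\sqcup C$ of $\RP^n\subset\CP^n$ with a Hamiltonian image, for $n$ odd and $C$ connected. He conjectured that $C$ is homotopy equivalent to $\RP^{n-1}$. We prove that for every $n$ the preimage of $C$ in $S^n$ is an integral homology sphere, so the conjecture holds after one suspension. For $n\ne4$ we prove a converse, which determines the possible $C$ up to diffeomorphism. The conjecture itself is true for $n\le3$ and false for every $n\ge4$. We also treat intersections with more components.
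\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

When two Lagrangians meet cleanly, Floer theory restricts the homology of the components of their intersection. For monotone Lagrangians, Bonciocat \cite{Bon} refined these restrictions by lifting Floer homology to a module over a Postnikov truncation of $MU$. His main application concerns $L=\RP^n\subset\CP^n$ and a Hamiltonian diffeomorphism $\phi$ such that $L\cap\phi(L)$ is clean and consists of a point $p$ and a connected manifold $C$.

Floer homology shows that $C$ has the dimension and mod $2$ Betti numbers of $\RP^{n-1}$. For odd $n$, \cite[Thm.~D]{Bon} shows that $C$ also shares with $\RP^{n-1}$ some identities for the Milnor operations $Q_i$ and the associated characteristic classes $q_i$. These hold in a range of degrees depending on the Maslov index of $p$. Bonciocat conjectures that $C\simeq\RP^{n-1}$, and his closing remark proposes an extension to several components. We know of no later progress on either question.

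We first remove the restrictions on parity, degrees, coefficients and cohomology operations. Throughout, homology spheres are integral.

\begin{MAIN}\label{A}
Let $n\ge1$, and let $L\cap\phi(L)$ be clean, with components $C_1,\dots,C_r$ whose dimensions satisfy $\sum(d_i+1)\le n+1$. Then equality holds, and the preimage of each $C_i$ in $S^n$ is a homology sphere. Consequently there are maps $C_i\to\RP^{d_i}$ which become homotopy equivalences after one suspension.
\end{MAIN}

The hypothesis on dimensions is automatic for $\{p\}\sqcup C$. Say that a manifold \emph{occurs} if it is diffeomorphic to a clean intersection $L\cap\phi(L)$. The next result shows that there are no further restrictions.

\begin{MAIN}\label{B}
Let $n\neq4$ and let $C$ be closed and connected. Then $\{p\}\sqcup C$ occurs if and only if $C$ is diffeomorphic to a hypersurface in $\RP^n$ whose preimage in $S^n$ is a homology sphere.
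\end{MAIN}

Theorem~\ref{thm:class} is the corresponding statement for several components; for $n\ge5$ it omits only the case where the largest component has codimension two. We do not obtain a classification for $n=4$, but the conjecture is settled there too.

\begin{MAIN}\label{C}
The conjecture $C\simeq\RP^{n-1}$ holds if and only if $n\le3$. For every $n\ge4$ there is a homology sphere $\Sigma$ with $\pi_1\Sigma\ne1$ such that $\{p\}\sqcup(\RP^{n-1}\#\Sigma)$ occurs. For $n\ge6$, the group $\pi_1\Sigma$ can be any finitely presented group with $H_1=H_2=0$.
\end{MAIN}

These examples cannot be critical sets of Morse--Bott functions on $\RP^n$, since the exterior of $C$ would then be a ball. We start from a function with extra critical points and remove them by a Hamiltonian isotopy, using the following result.

\begin{MAIN}\label{D}
Let $V$ be a compact connected cobordism, and let $f:V\to[0,1]$ have $\partial_-V$ and $\partial_+V$ as regular levels $0$ and $1$. In each of the following cases, a Hamiltonian isotopy with compact support in $T^*(\operatorname{int}V)$ moves the graph of $df$ off the zero section.
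\begin{enumerate}
\item $\dim V\ge5$, and $\partial_+V\hookrightarrow V$ is a simple homotopy equivalence.
\item $\dim V=4$, and $V$ consists of a $1$-handle and a $2$-handle which cancel after one crossing change of the attaching circle.
\end{enumerate}
\end{MAIN}

The proof of Theorem~\ref{A} replaces the truncated pro-spectrum of \cite{Bon} by a filtered space, so no truncation is needed. We do not compare the two objects. The space comes from the homogeneous generating functions of Givental \cite{Giv} and Th\'eret \cite{The}, in Chaperon's discrete form \cite{Cha}. The use of the cohomological index is also due to Givental, and the equality of dimensions was noted in \cite{Bon}. Mazzucchelli and Radeschi \cite{MR} reach an analogous conclusion for the strata of Besse convex contact spheres.

Theorem~\ref{D} follows the principle of Eliashberg and Gromov \cite{EG} that Lagrangian intersections obey stable Morse theory, which can differ from ordinary Morse theory \cite{Dam}. For recent examples where Hamiltonian fixed points are fewer than critical points, see \cite{OAI,BK}. We use no results of these four papers.

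\subsection*{Outline}
\begin{enumerate}
\item In \S\S\ref{s:sign}--\ref{s:high} we prove Theorem~\ref{D}(i). A linear symplectomorphism shifts the Morse indices by one, after which the Whitney trick applies.
\item In \S\S\ref{s:pleat}--\ref{s:mazur} we prove Theorem~\ref{D}(ii). We cancel the handles along an immersed surface, and pleat the Lagrangian over the double point.
\item In \S\ref{s:modify} we apply this to clean intersections in any symplectic manifold.
\item In \S\S\ref{s:filt}--\ref{s:restr} we prove Theorem~\ref{A}, independently of \S\ref{s:general}.
\item In \S\ref{s:real} we prove Theorems~\ref{B} and~\ref{C}.
\end{enumerate}

\section{General constructions}\label{s:general}

\subsection{Displaceable cobordisms}
Manifolds are smooth, and cobordisms are compact.

\begin{DEF}[Displaceability]
For a function $f$ on a manifold $N$, let $\Gamma_f\subset T^*N$ be the graph of $df$. We call $f$ \textbf{displaceable} if a Hamiltonian isotopy with compact support in $T^*(\operatorname{int}N)$ moves $\Gamma_f$ off the zero section. A \textbf{height function} on a cobordism $V$ is a function $V\to[a,b]$ having $\partial_-V$ and $\partial_+V$ as regular levels $a$ and $b$. We call $V$ displaceable if it has a displaceable height function.
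\end{DEF}

\begin{LEM}\label{lem:inv}
If $f-g$ has compact support in $\operatorname{int}N$, then an isotopy as above takes $\Gamma_f$ to $\Gamma_g$. Every height function on a displaceable cobordism is displaceable. Hence a composite of displaceable cobordisms is displaceable.
\end{LEM}

\begin{proof}
For the first claim, use the pullback of $\pm(g-f)$ as a Hamiltonian and cut it off in the fibres. Displaceability is invariant under diffeomorphisms, and under $f\mapsto\alpha f+\beta$ with $\alpha>0$ by scaling the fibres. By uniqueness of collars, two height functions agree near $\partial V$ after such changes.
\end{proof}

A gradient-like field $\xi$ for a Morse function $f$ satisfies $\xi f>0$ off the critical points. Near each critical point we fix a chart in which
\[ f=\text{const}-|u|^2+|v|^2,\qquad \xi=(-u,v). \]
The descending manifold consists of the points whose forward trajectory converges to the critical point. The first integrals $(v/|v|,|v|u)$ parametrize a neighbourhood of the belt sphere in a higher level, which we call the \emph{belt tube}. Likewise $(u/|u|,|u|v)$ parametrize the \emph{attaching tube} in a lower level. Any compactly supported isotopy of a regular level can be realized by changing $\xi$ just above or just below it \cite[Lem.~4.7]{Mil}.

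We use Morse's cancellation theorem in the following form. It is stated in \cite{Lau} for closed manifolds, but involves only a neighbourhood of a compact set.

\begin{THM}[Cancellation \cite{Lau}]\label{thm:cancel}
Suppose the descending manifold $W$ of $x$ meets the ascending manifold of $x'$ transversely in one trajectory. Suppose all other trajectories in $W$ descend to a level $c<f(x')$, and $W\cap\{f\ge c\}$ has compact closure. Then $f$ can be changed in any neighbourhood of this closure so that $x,x'$ disappear and no critical point is created.
\end{THM}

\begin{LEM}[Monotone cutoffs]\label{lem:cut}
Let $\xi$ be gradient-like for a Morse height function on $V$. Let $A\subset V$ be compact, invariant under the backward flow, and contain all descending manifolds. For every open $O\supset A$ there is $\chi:V\to[0,1]$ with $\xi\chi\ge0$, equal to $0$ near $A$ and to $1$ outside $O$.
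\end{LEM}

\begin{proof}
The forward trajectory of $z\notin A$ reaches $\partial_+V$ without meeting $A$. A thin flow box around it supports a function $\chi_z\ge0$ with $\xi\chi_z\ge0$ and $\chi_z(z)>1$. Finitely many sets $\{\chi_z>1\}$ cover $V\setminus O$. Compose the sum of these $\chi_z$ with a nondecreasing function equal to $0$ at $0$ and to $1$ on $[1,\infty)$.
\end{proof}

\subsection{Reversing the sign of a square}\label{s:sign}
It is classical that the signature of the quadratic part of a generating function depends on the polarization. We use this along a hypersurface.

\begin{PROP}[Sign reversal]\label{prop:sign}
Let $\xi$ be gradient-like for a Morse height function $f$ on $V$. Let $U\subset V$ be a cooriented hypersurface, not necessarily compact, which is a union of trajectories and contains all descending manifolds. Put $U^\circ=U\setminus\partial V$ and $h=f|_{U^\circ}$. If $h-y^2$ is displaceable on $U^\circ\times\R_y$, then $V$ is displaceable.
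\end{PROP}

\begin{proof}
The symplectomorphism $(y,\eta)\mapsto(y+\eta,\eta)$ of $T^*\R$ fixes the zero section and takes $\{\eta=-2y\}$ to $\{\eta=2y\}$. Conjugating by it shows that $h+y^2$ is displaced by some isotopy $\Psi$. Choose a compact domain $K\subset U^\circ$ and $R>0$ such that $\Psi$ is supported over the interior of $K\times[-R,R]$. All critical points of $f$ lie in $K$.

Let $A$ be the set of points whose forward trajectory meets $K$ or converges to a critical point. Its complement is open, so $A$ is a compact subset of $U\setminus\partial_+V$. Choose a tubular neighbourhood of $U$, with projection $\pi$ and a defining function $y$. Since $\xi$ is tangent to $U$, we have $\xi y=ay$ for a smooth function $a$. At the critical points $a=1$, because $U$ contains the descending manifolds. Replacing $y$ by $e^{\lambda f}y$ replaces $a$ by $a+\lambda\,\xi f$. Taking $\lambda$ large, we may assume that $a>0$ and $|y|<1$ on a neighbourhood $O$ of $A$, whose closure lies in the tubular neighbourhood and misses $\partial_+V$.

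Take $\chi$ from Lemma~\ref{lem:cut}. Let $c(f)$ be a nondecreasing function of $f$, equal to $0$ near $\partial_-V$ and to $1$ near $K\cup\partial_+V$. Set
\[ \rho=c(f)\bigl(\chi+(1-\chi)y^2\bigr),\qquad f_\Lambda=f+\Lambda\rho\quad(\Lambda>0). \]
Both factors of $\rho$ are nonnegative and nondecreasing along $\xi$. So $f_\Lambda$ is a height function whose critical points are among those of $f$. Near $K$, use the coordinates $x=\pi$ and $s=\sqrt\Lambda\,y$. For large $\Lambda$ they embed $K\times[-R,R]$ in $V$, and there
\[ f_\Lambda=f(x,s/\sqrt\Lambda)+s^2\longrightarrow h(x)+s^2\quad\text{in }C^1\text{ as }\Lambda\to\infty. \]
Disjointness of a compact set from the zero section is an open condition. Hence $\Psi$, transported by these coordinates, displaces $f_\Lambda$ for large $\Lambda$.
\end{proof}

\subsection{Cobordisms of dimension at least five}\label{s:high}

\begin{THM}\label{thm:high}
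A connected cobordism $V$ of dimension $n\ge5$ is displaceable if $\partial_+V\hookrightarrow V$ is a simple homotopy equivalence.
\end{THM}

\begin{proof}
\step{Step 1: handles.} Put $\pi=\pi_1V$. By duality $H_*(V,\partial_-V;\Z\pi)=0$, so $(V,\partial_-V)$ is $1$-connected. Recall handle trading \cite{Wall}: if $j\le n-4$ and a cobordism is $j$-connected relative to one end, with no handles of index below $j$, then its $j$-handles can be removed at the cost of adding $(j+2)$-handles. Apply this from $\partial_-V$ for $j\le1$, and then from $\partial_+V$ for $j\le n-4$. We get a Morse height function $f:V\to[-2,2]$ whose critical points have index $2$ and value $-1$, or index $3$ and value $1$.

In $X=f^{-1}(0)$, let $S=\bigsqcup S_i$ be the attaching $2$-spheres and $T=\bigsqcup T_j$ the belt $(n-3)$-spheres. We have $\pi_1X=\pi$, and the torsion vanishes. So after stabilizations and handle slides, $S$ and $T$ are transverse and their intersection matrix over $\Z\pi$ is the identity. Moreover $X\setminus S$ is the complement of spheres of codimension $3$ in $\partial_+V$. Thus $\pi_1(X\setminus S)\to\pi_1X$ is an isomorphism.

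\step{Step 2: Whitney discs.} Pair off all points of $S\cap T$, except one in each $S_i\cap T_i$, by disjoint null-homotopic Whitney circles. By Step 1 these bound discs whose interiors miss $S$. We can make the discs disjoint, embedded and correctly framed if we let their interiors meet $T$ transversely. For $n\ge6$ this follows from general position and $\pi_1S^{n-4}=0$. For $n=5$, correct the framings by boundary twists along $T$, and then push all double points across the boundary arcs in $T$ \cite[Chs.~1--2]{FQ}. Both moves create intersections with $T$ only.

Let $D$ be the union of the discs. Each has a chart $D^+\times\R\times\R^{n-4}$, where $D^+$ is a slightly larger disc, in which
\begin{equation}\label{eq:chart}
S=\beta\times\R\times0,\qquad T=(\alpha\times0\times\R^{n-4})\sqcup(P\times\R\times\R^{n-4}).
\end{equation}
Here $\alpha,\beta$ are arcs bounding a bigon, and $P$ is a finite set inside the bigon.

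\step{Step 3: an invariant hypersurface.} We build a function $y$ near $S\cup T\cup D$, shrinking the charts around the discs when necessary. In each chart \eqref{eq:chart}, let $y$ be the last coordinate. At each unpaired point, take a chart $\R^2\times\R^{n-3}$ with factors $S$ and $T$, and again let $y$ be the last coordinate.

On $S_i$, the form $dy$ is now a nonzero conormal section over some disjoint discs. Since $n-3\ge2$, it extends to a nonzero conormal section over $S_i$, homotopic through such sections to the last coordinate of the attaching tube. On $T_j$, the function $y$ is a coordinate on some disjoint balls. By the disc theorem, we may isotope the parametrization $S^{n-3}\cong T_j$ so that on these balls $y$ is the last coordinate function of $S^{n-3}$. Extend $y$ over $T_j$ by that function. A partition of unity gives $y$ near $S\cup T\cup D$ with all these properties and vanishing on $S\cup D$.

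Let $T^0\subset T$ be the union of the equators. Near $S\cup D\cup T^0$, the zero set of $y$ is a cooriented hypersurface $X^0\supset S\cup D$, which meets $T$ transversely in $T^0$. Choose a metric for which $X^0$ is totally geodesic and orthogonal to $T$. Its exponential map gives tubes around $S$ and $T$ in which $X^0$ is cut out by the last coordinate of $v$. By the choices above and uniqueness of tubular neighbourhoods, they can be taken isotopic to the attaching and belt tubes. Change $\xi$ on the two sides of $X$ so that they become the attaching and belt tubes.

Let $U$ be the union of all trajectories through $X^0$ or through the hyperplanes $\{v_{\rm last}=0\}$ in sufficiently small Morse charts. Near each critical point, $U$ is exactly that hyperplane. So $U$ is a hypersurface as in Proposition~\ref{prop:sign}.

\step{Step 4: cancellation.} Consider $h-y^2$ on $U^\circ\times\R_y$, with the field $\xi-y\partial_y$. Its critical points have indices $3$ and $4$. The flow of $\xi$ identifies the part of its zero level where $|y|<1$ with $X^0\times(-1,1)$. There the belt spheres are $T^0\times0$, and the attaching spheres appear as $S\times(-1,1)$. In the chart $D^+\times\R\times\R^{n-5}\times\R_y$, the attaching and belt spheres are respectively
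\[ \beta\times\R\times0\times\R_y,\qquad(\alpha\times0\times\R^{n-5}\times0)\sqcup(P\times\R\times\R^{n-5}\times0). \]
Push the sheets through $P$ slightly in the $y$-direction near the disc. This creates no intersections, and they now miss the disc. A smaller neighbourhood of the disc is the standard Whitney model, so an isotopy removes the paired points.

Realize these compactly supported isotopies by changing the vector field. The critical points are then joined in pairs by single transverse trajectories, and there are no other connecting trajectories. Above level $-3/2$, the descending manifolds of the index $4$ points have disjoint closures. These closures are compact, since $y^2\le7/2$ and $h\ge-3/2$ there, and the backward flow of a compact subset of $U$ stays in a compact subset of $U$. Theorem~\ref{thm:cancel} removes all critical points of $h-y^2$ by a compactly supported change. Lemma~\ref{lem:inv} and Proposition~\ref{prop:sign} finish the proof.
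\end{proof}

\subsection{Pleating}\label{s:pleat}
In dimension four we use a different operation, which replaces one sheet of a Lagrangian by three.

\begin{PROP}[Pleating]\label{prop:pleat}
Let $Q$ be a cube, and let $F,G_+,G_-$ be functions on $Q\times[0,1]_t$. Suppose that $G_\pm$ vanish near $\partial Q\times[0,1]$, and that
\[ \partial_tG_+\ge0,\quad G_+=0\text{ near }t=0;\qquad\partial_tG_-\le0,\quad G_-=0\text{ near }t=1. \]
If $F+G_+$, $F+G_-$ and $F+G_++G_-$ have no critical points, then $F$ is displaceable.
\end{PROP}

\begin{proof}
Choose a small $\delta>0$ with $G_+=0$ for $t\le2\delta$ and $G_-=0$ for $t\ge1-2\delta$. Let $\gamma\subset T^*(0,1)$ be an embedded curve, equal to the zero section near its ends, with three graphical branches. The first runs from $t=0$ to $1-\delta$. The second returns below it to $t=\delta$. The third runs below the second to $t=1$. If the total signed area is zero, $\gamma$ is the image of the zero section under the flow of a compactly supported Hamiltonian.

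Multiply this Hamiltonian by a cutoff on $Q$ equal to $1$ near the projections of the supports of $G_\pm$, and cut it off far out in the fibres. Its flow moves the zero section of $T^*(Q\times[0,1])$ to a Lagrangian $\Lambda$ which is $Q\times\gamma$ over those projections. By scaling the fibres, we can make $\Lambda$ arbitrarily close to the zero section.

For $0\le\lambda\le1$, translate the three branches of $\Lambda$ in the fibres by
\[ \lambda\,dG_+,\qquad\lambda\,d(G_++G_-),\qquad\lambda\,dG_- \]
respectively. Adjacent translations agree near the turning points, and nothing moves near the boundary. The branches remain strictly ordered by their $dt$-components, because
\[ \partial_tG_+\ \ge\ \partial_t(G_++G_-)\ \ge\ \partial_tG_-. \]
So this is an isotopy of embedded Lagrangians, generated by a compactly supported function on $\Lambda$. It extends to a compactly supported Hamiltonian isotopy. Conjugating by the translation $dF$, we have moved $\Gamma_F$ into an arbitrarily small neighbourhood of $\Gamma_{F+G_+}\cup\Gamma_{F+G_++G_-}\cup\Gamma_{F+G_-}$. This compact set misses the zero section.
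\end{proof}

\subsection{Mazur cobordisms}\label{s:mazur}
The next proof lowers a function along a descending disc, as in \cite{Lau}, except that the disc has a double point.

\begin{THM}\label{thm:mazur}
Let $V$ be a $4$-dimensional cobordism with one $1$-handle and one $2$-handle. Suppose isotopies and one crossing change turn the attaching circle into a circle which meets the belt sphere transversely in one point. Then $V$ is displaceable.
\end{THM}

\begin{proof}
\step{Step 1: an immersed surface.} Take a Morse height function $f:V\to[-4,4]$ with critical points $x_1,x_2$ of indices $1,2$ and values $-2,2$. Use $\xi$ to identify $f^{-1}[-1,1]$ with $Z\times[-1,1]$. Let $\ell_t\subset Z$ be the given regular homotopy, constant near $t=\pm1$. Here $\ell_1$ is the attaching circle, and $\ell_{-1}$ meets the belt tube $S^2\times B^1$ in one fibre $\{e\}\times B^1$. We let the crossing change happen at $t=0$, between straight strands moving at constant speed in a chart.

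Let $\Delta^0$ be the union of the descending disc of $x_2$ above level $1$, the trace of $\ell_t$, and the backward trajectories from $\ell_{-1}$. Let $\Delta^1$ be the part below level $-1$ of the trajectories through a short open arc of $\{-e\}\times B^1$ centred on the belt sphere. Let $A$ be the descending arc of $x_1$. Then $\Delta=\Delta^0\cup A\cup\Delta^1$ is an immersed surface: near $x_1$ it is the plane $\R\times\R e$, and every point of $A$ flows into this chart. It has one transverse double point $o$.

The only critical points of $f|_\Delta$ are the saddle $x_1$ and the maximum $x_2$. Outside $f^{-1}(-1,1)$ the field $\xi$ is tangent to $\Delta$. Extend its restriction to a gradient-like field $\zeta$ on $\Delta$. Then $\Delta^0$ is the descending manifold of $x_2$, and exactly one trajectory joins $x_1$ to $x_2$.

\step{Step 2: a function on the surface.} Apply Lemma~\ref{lem:cut} to $A\subset\{f\le-1\}$, with $O$ small. Put $\rho=1-\chi$ on $\Delta^1$ and $\rho=1$ on $\Delta^0\cup A$. Then $\rho$ is smooth and compactly supported on $\Delta$, and $\zeta\rho\le0$. Theorem~\ref{thm:cancel} gives a function $g_1$ on $\Delta$ without critical points, equal to $f$ outside a compact subset of the interior of $\{\rho=1,\ f>-3\}$.

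Fix $N>\max(g_1-f)$. Reparametrize $f$ and $g_1$ together on $\{f<-3\}$ so that $\min f<-4-N$. Choose a function $c$ with $0\le c'<1$, equal to $0$ near $\min f$ and to $N$ on $[-3,\infty)$. Set $g_0=g_1-c(f)\rho$. Near the support of $g_1-f$ we have $g_0=g_1-N$, and elsewhere
\[ \zeta g_0=(1-c'\rho)\,\zeta f-c\,\zeta\rho>0. \]
So $g_0$ has no critical points. The function $f-g_0$ is nonnegative, has compact support in $\operatorname{int}\Delta$, and is positive at both preimages of $o$.

\step{Step 3: normalization at the double point.} After a small perturbation, the values $c_1<c_2$ of $f-g_0$ at these preimages are distinct. Two germs of submersions on a surface with the same value differ by a diffeomorphism of arbitrarily small support. So we may assume that $f-g_0$ is constant near each preimage. Choose linear coordinates $(a,b)\in\R^2\times\R^2$ at $o$ such that $\Delta=\{a=0\}\cup\{b=0\}$ and
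\[ f=a_1+b_1,\qquad f-g_0=c_1\text{ on }\{a=0\},\qquad f-g_0=c_2\text{ on }\{b=0\}. \]
Multiplying $f$, $g_0$ and the coordinates by a large constant, we arrange that this holds for $|a|,|b|\le10$, and that $c_1\ge20$ and $c_2-c_1\ge20$.

Fix the following smooth functions of one variable.
\begin{itemize}
\item $\beta$, with $\beta(0)=1$, $\beta'<0$ on $[0,1)$, and $\beta=0$ on $[1,\infty)$.
\item A bounded $K\ge0$, with $K'>2c_1\max|\beta'|$ on $[-1,1]$.
\item A nonincreasing $m$, equal to $1$ on $(-\infty,4]$ and to $0$ on $[5,\infty)$.
\item $\psi\ge0$, supported in $[2,7]$, with $\psi\ge\sup K\cdot\max|m'|$ on $[3,6]$.
\end{itemize}
Choose $\theta$ with $\theta'(s)=1+\psi(s)+\psi(s+c_2)$. Put
\[ \hat f=\theta\circ f,\qquad g=\theta\circ g_0,\qquad D=\hat f|_\Delta-g\ge0. \]
On the sheet $\{b=0\}$, $D$ equals a constant $c_3>0$, since $\theta'(s)=\theta'(s-c_2)$ for $|s|\le10$. On $\{a=0,\ |b_1|\le1\}$ we still have $D=c_1$, since $\theta'=1$ on $[-1-c_1,1]$.

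\step{Step 4: lowering.} Choose an immersed tubular neighbourhood of $\Delta$ with a fibre metric. Write its points as $(z,w)$, with $z\in\Delta$ and $w$ normal. In the chart at $o$ take $w=a$ and $w=b$ on the two sheets. Near $x_1,x_2$ use the Morse charts, so that $\hat f$ has positive radial derivative for $w\ne0$. Define
\[ F=\hat f-\sum D(z)\,\beta(|w|^2/\eps^2), \]
where the sum runs over the at most two preimages $(z,w)$ of a point of $V$.

We claim that all critical points of $F$ tend to $o$ as $\eps\to0$. They lie in the $\eps$-tube over $\operatorname{supp}D$, since $x_1,x_2\in\operatorname{supp}D$. If the claim fails, there are critical points $(z_\eps,\eps\omega_\eps)$ with $(z_\eps,\omega_\eps)\to(z,\omega)$, where $z$ does not lie over $o$. In the limit, the normal and tangential derivatives give
\[ D(z)\,\beta'(|\omega|^2)\,\omega=0,\qquad d(\hat f|_\Delta)_z=\beta(|\omega|^2)\,dD_z. \]
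If $\omega=0$, then $dg_z=0$, which is impossible. Otherwise $\beta(|\omega|^2)=0$ or $D(z)=0$, and the latter implies $dD_z=0$ because $D\ge0$. Thus $z$ is $x_1$ or $x_2$. But near these points $F$ has positive radial derivative for $w\neq0$, and restricts to $g$ on $w=0$. This proves the claim.

\step{Step 5: pleating.} Let $q=(a_2,b)$ range over $Q=[-1,1]^3$. Choose $r:Q\to[-1,6]$ equal to $-1$ on $[-\frac23,\frac23]^3$ and to $6$ near $\partial Q$. The box $\Omega=\{r(q)\le a_1\le7\}$ is identified with $Q\times[0,1]$ by $t=(a_1-r)/(7-r)$, and $\partial_t$ is a positive multiple of $\partial_{a_1}$. Fix $\eps<\frac14$ so small that all critical points of $F$ lie in $\Omega$. On $\Omega$,
\[ F=\theta(a_1+b_1)-c_1\beta(|a|^2/\eps^2)-c_3\beta(|b|^2/\eps^2). \]
Choose $E(a)$ nondecreasing in $a_1$, equal to $1$ for $|a|\le\frac14$, and zero if $a_1\le-\frac12$ or $|a_2|\ge\frac12$. The functions
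\[ G_+=c_3\,E(a)\,\beta(|b|^2/\eps^2),\qquad G_-=K(a_2/\eps)\,m(a_1) \]
have the monotonicity and vanishing required in Proposition~\ref{prop:pleat}.

Where $|a|>\eps$, each of $F+G_+$, $F+G_-$ and $F+G_++G_-$ has $a_1$-derivative at least $\theta'(a_1+b_1)-K|m'(a_1)|\ge1$. Where $|a|\le\eps$, the first and third have $b_1$-derivative $\theta'>0$, and the second has positive $a_2$-derivative by the choice of $K$. So Proposition~\ref{prop:pleat} displaces $F$. By Lemma~\ref{lem:inv}, the height function $\hat f$ is displaceable.
\end{proof}

\subsection{Modifying clean intersections}\label{s:modify}

\begin{COR}\label{cor:real}
Let $L$ be a closed Lagrangian in a symplectic manifold, and let $a<b$ be regular values of $f:L\to\R$. Suppose that $V=f^{-1}[a,b]$ is displaceable and $f$ is Morse--Bott outside $V$. Then some Hamiltonian image of $L$ meets $L$ cleanly, exactly along the critical set of $f$ outside $V$.
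\end{COR}

\begin{proof}
In $T^*L$, move the zero section to $\Gamma_f$ and then displace it over $V$. Scale the fibres so that the support of the isotopy lies in a Weinstein neighbourhood.
\end{proof}

\begin{THM}[Replacing a component]\label{thm:replace}
Let $B$ be a closed component of dimension $d\ge2$ of a clean intersection of Lagrangians $L_0,L_1$ of dimension $n\ge2d+1$. Suppose $\operatorname{Wh}(\pi_1B)=0$. Let $C$ be a closed $d$-manifold with a map to $B$ inducing an isomorphism on homology with coefficients in $\Z[\pi_1B]$. Then a Hamiltonian isotopy of $L_1$, supported near $B$, replaces $B$ by a clean component diffeomorphic to $C$.
\end{THM}

\begin{proof}
Let $E$ be the normal bundle of $B$ in $L_0$. By \cite[Prop.~3.4.1]{Poz}, the germ of $(L_0,L_1)$ along $B$ is that of the zero section and the conormal bundle of $B$ in $T^*E$. The same holds for the zero section and $\Gamma_{|w|^2}$, where $w$ is the fibre variable, so we may use this pair as the model. The maps $(x,w;p,\eta)\mapsto(x,\eps w;\eps^2p,\eps\eta)$ preserve the pair, rescale the symplectic form, and contract compact sets towards $B$. So any compactly supported isotopy of $T^*E$ will do.

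Homotope the given map to an embedding of $C$ in the interior of the unit disc bundle $DE$. Let $V$ be its exterior in $DE$, with $\partial_+V=\partial DE$. Both $B$ and $C$ have codimension at least $3$, so $\pi_1\partial_+V=\pi_1V=\pi_1B$. With coefficients in $\Z[\pi_1B]$, excision gives $H_*(V,\partial_-V)=0$, and duality gives $H_*(V,\partial_+V)=0$. So Theorem~\ref{thm:high} applies to $V$. Change $|w|^2$ inside $DE$ to a function with a Morse--Bott minimum along $C$, whose other critical points lie in $V$ and which is a height function on $V$. Then apply Lemma~\ref{lem:inv} and displace it over $V$.
\end{proof}

\section{Applications to projective spaces}

\subsection{A finite-dimensional filtration}\label{s:filt}
Let $L=\RP^n$ and $m=n+1$. Suppose $L\cap\phi(L)$ is clean, with components $C_i$ of dimensions $d_i$. For a subset $Y$ of a real projective space, $\tilde Y$ denotes its preimage in the sphere.

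Lift a Hamiltonian isotopy ending at $\phi$ to the flow $\Phi_t$ of a Hamiltonian on $\mathbb C^m\setminus0$ with $H_t(\lambda z)=|\lambda|^2H_t(z)$. Then $\Phi_t$ commutes with complex scalars, and we set $\Phi_t(0)=0$. Our signs are such that $|z|^2/2$ generates $e^{-it}$. Fix an integer $\kappa>0$ such that $|H_t|\le c|z|^2/2$ for $c=\kappa\pi$.

The Lagrangian cones $\R^m$ and $e^{-i\theta}\Phi_1\R^m$ meet the unit sphere in horizontal lifts of $L$ and $\phi(L)$. Over a point of $C_i$ they intersect for exactly one value of $\theta$ modulo $\pi$. Lifting paths horizontally shows that this value $a_i\in\R/\pi\Z$ depends only on $i$. At a nonzero intersection point over $C_i$, the tangent spaces of the cones meet in dimension $d_i+1$. Call $\theta$ \emph{critical} if it represents some $a_i$, and \emph{regular} otherwise.

\begin{PROP}[The filtration]\label{prop:filt}
For every $\Theta>0$ there are increasing families $A_\theta$ $(|\theta|\le\Theta)$ and $A^0_\theta$ $(|\theta|\le\Theta+c)$ of compact subsets of some real projective space, with these properties.
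\begin{enumerate}
\item $A^0_{\theta-c}\subset A_\theta\subset A^0_{\theta+c}$.
\item $A^0_\theta$ deformation retracts to a nonempty projective subspace of dimension $\nu+m\lfloor\theta/\pi\rfloor$, for a constant $\nu$.
\item Up to homotopy, $A_\theta$ changes only at critical $\theta$, by attaching a disc bundle over a copy of each $C_i$ with $a_i\equiv\theta$. The double cover of this copy is $\tilde C_i$.
\end{enumerate}
\end{PROP}

\begin{proof}
Write $z=q+ip$. Let $\sigma(q,p)=(Q,P)$ be a symplectomorphism of $\mathbb C^m\setminus0$ commuting with real scalars, with $\|d\sigma-1\|\le\frac12$. Then $(Q,p)$ are global coordinates, and there is a unique even $2$-homogeneous function $S(Q,p)$ with
\[ \partial_QS=p-P,\qquad\partial_pS=Q-q. \]
It is $C^1$, and smooth off the origin. Along a path of such maps generated by a $2$-homogeneous Hamiltonian $K_s$, the Hamilton--Jacobi equation reads $\partial_sS=K_s(Q,P)$.

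For $k$ large and $|\theta|\le\Theta+c+\pi$, let $S_j^\theta$ be the function associated to
\[ \sigma_j^\theta=e^{-i\theta/k}\,\Phi_{j/k}\Phi_{(j-1)/k}^{-1},\qquad1\le j\le k. \]
For $v=(q_1,\dots,q_k,p_1,\dots,p_{k-1})$, with the convention $p_0=p_k=0$, set
\[ F_\theta(v)=\sum_{j=1}^k\Bigl(q_j\cdot(p_j-p_{j-1})+S_j^\theta(q_j,p_{j-1})\Bigr),\qquad A_\theta=\{[v]:F_\theta(v)\ge0\}. \]
Define $F^0_\theta$ and $A^0_\theta$ in the same way from $\Phi_t=\mathrm{id}$.

The pair $(q_j,p_{j-1})$ determines points $z_j^-$ and $z_j^+=\sigma_j^\theta(z_j^-)$ with $\operatorname{Im}z_j^-=p_{j-1}$ and $\operatorname{Re}z_j^+=q_j$. We compute
\[ \partial_{q_j}F_\theta=p_j-\operatorname{Im}z_j^+,\qquad\partial_{p_j}F_\theta=q_j-\operatorname{Re}z_{j+1}^-,\qquad\partial_\theta F_\theta=\frac1{2k}\sum|z_j^+|^2. \]
So $\partial_\theta F_\theta>0$ for $v\ne0$. Also $v$ is critical exactly when $z_j^+=z_{j+1}^-$ for all $j<k$ and $z_k^+$ is real. Thus $v\mapsto q_k$ identifies the critical set with $\R^m\cap e^{-i\theta}\Phi_1\R^m$, compatibly with real scalars. At a nonzero critical point all $z_j^\pm$ are nonzero, so $F_\theta$ is smooth nearby. Linearizing the same equations identifies the kernel of the Hessian with the intersection of the tangent spaces of the two cones.

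The paths $e^{-i(\theta/k\pm sc)}\Phi_{j/k-s}\Phi_{(j-1)/k}^{-1}$, for $0\le s\le1/k$, join $\sigma_j^\theta$ to $e^{-i(\theta\pm c)/k}$. Their Hamiltonians $\pm c|z|^2/2-H_{j/k-s}$ have sign $\pm$. Hence $F^0_{\theta-c}\le F_\theta\le F^0_{\theta+c}$, which gives (i).

The quadratic form $F^0_\theta$ increases strictly with $\theta$. It has nullity $m$ for $\theta\in\pi\Z$ and is nondegenerate otherwise. The set $A_\theta^0$ deformation retracts to the projectivized sum of its nonnegative eigenspaces. This sum is nonzero, by comparison with $\theta-\pi$. This gives (ii).

For (iii), define $\tau([v])$ by $F_\tau(v)=0$. This is a proper $C^1$ function from an open subset of projective space to $(-\Theta-c,\Theta+c)$, and $A_{\theta'}\setminus A_\theta=\{\theta<\tau\le\theta'\}$. By homogeneity, $F_\theta$ vanishes at its critical points. So the critical set of $\tau$ at level $\theta$ is the projectivized critical set of $F_\theta$, and there $\operatorname{Hess}\tau=-\operatorname{Hess}F_\theta/\partial_\theta F_\theta$. Thus $\tau$ is smooth and Morse--Bott near its critical manifolds, which are the stated copies of the $C_i$. Morse--Bott theory, with a smooth pseudo-gradient field, gives (iii).
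\end{proof}

\subsection{Restrictions on the components}\label{s:restr}

\begin{THM}\label{thm:sphere}
If $\sum(d_i+1)\le m$, then equality holds and every $\tilde C_i$ is a homology sphere.
\end{THM}

\begin{proof}
Let $x\in H^1(-;\F_2)$ be the class of the double cover, and let $\iota(Y)$ be the least $j$ with $x^j|_Y=0$. Let $A'\subset A''$ be the sets $A_\theta$ just before and just after a critical value, and put $j=\iota(A')$. Then $x^j|_{A''}$ is the image of a class
\[ u\in H^j(A'',A';\F_2)=\bigoplus H^{j-\mu_i}(C_i;\F_2). \]
The sum runs over the components at this critical value, and the $\mu_i$ are the ranks of the disc bundles. The class $x$ acts on each summand through $x|_{C_i}$. Therefore
\begin{equation}\label{eq:jump}
\iota(A'')-\iota(A')\le\max(d_i+1).
\end{equation}
Suppose there is only one component $C_i$ at this value and equality holds. Then $x^{d_i}u\ne0$. For degree reasons this forces $\mu_i=j$ and $x^{d_i}|_{C_i}\ne0$.

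Fix a regular $\theta_0$ and divide $[\theta_0,\theta_0+P\pi]$ into $P$ periods of length $\pi$, taking $\Theta$ large enough. By \eqref{eq:jump}, $\iota(A_\theta)$ grows by at most $\sum(d_i+1)\le m$ in each period. By Proposition~\ref{prop:filt}(i,ii), it grows by at least $m(P-2\kappa)$ in total. So it grows by less than $m$ in at most $2\kappa m$ periods. Since $\kappa$ is independent of $P$, for large $P$ there is a run of $4\kappa+3$ consecutive periods with growth $m$.

It follows that $\sum(d_i+1)=m$ and that the $a_i$ are distinct. Moreover, equality holds in \eqref{eq:jump} throughout the run. Let $\theta_1<\dots<\theta_N$ be regular values, starting and ending with the endpoints of the run, with one critical value between consecutive terms. Put $X_l=\tilde A_{\theta_l}$ and $j_l=\iota(A_{\theta_l})$. We have shown that $X_{l+1}$ is obtained from $X_l$ by attaching a $j_l$-disc bundle over some $\tilde C_i$, where $j_{l+1}=j_l+d_i+1$. So, for any coefficient group,
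\begin{equation}\label{eq:range}
H_q(X_{l+1},X_l)=0\quad\text{unless }j_l\le q<j_{l+1}.
\end{equation}

If $\theta'\ge\theta+2c+\pi$, the inclusion $\tilde A_\theta\to\tilde A_{\theta'}$ factors through $\tilde A^0_{\theta+c}\to\tilde A^0_{\theta+c+\pi}$. Up to homotopy this maps a sphere to a sphere of higher dimension, so it is null-homotopic. Let $\theta_l$ lie in the middle period of the run. Then $\tilde H_q(X_l)$ injects into $H_q(X_l,X_1)$, which vanishes for $q\ge j_l$ by \eqref{eq:range}. It is also a quotient of $H_{q+1}(X_N,X_l)$, which vanishes for $q<j_l-1$. So the reduced homology of $X_l$ is concentrated in degree $j_l-1$ for all coefficients. In particular it is free over $\Z$.

Let $C=C_i$ have dimension $d\ge1$, and suppose it is attached between $\theta_l$ and $\theta_{l+1}$ in the middle period. The Thom isomorphism gives $H_{j_l+q}(X_{l+1},X_l;\Z)=H_q(\tilde C;o)$, where $o$ is the orientation system of the disc bundle. The exact sequence of the pair shows that this group vanishes for $0<q<d$, and is free for $q=0$. Since $x|_C\ne0$, the cover $\tilde C$ is connected. So $o$ is trivial, as otherwise $H_0(\tilde C;o)=\Z/2$. Hence $H_q(\tilde C;\Z)=0$ for $0<q<d$. This makes $\tilde C$ orientable, and so a homology sphere. For $d=0$ there is nothing to prove.
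\end{proof}

\begin{DEF}
A \textbf{homology projective space} is a closed connected manifold with a double cover which is a homology sphere. In dimension $d\le2$ the only example is $\RP^d$.
\end{DEF}

\begin{LEM}\label{lem:deg}
Let $C$ be a homology projective space of dimension $d\ge2$. Let $Y$ be a finite complex with a simply connected double cover $\tilde Y$ having the homology of $S^d$. Then some map $g:C\to Y$ lifts to an equivariant homology equivalence of the double covers.
\end{LEM}

\begin{proof}
An equivariant map $\tilde g$ exists because $\tilde Y$ is $(d-1)$-connected. By the Gysin sequence, $C$ and $Y$ both have mod $2$ cohomology $\F_2[x]/(x^{d+1})$, where $x$ is the class of the cover. So $g$, and then $\tilde g$, is an isomorphism on mod $2$ cohomology. Thus $\tilde g$ has odd degree. By the Lefschetz theorem, both involutions act on $H_d$ by $(-1)^{d+1}$. Adding a generator of $\pi_dY$ to $g$ on a small disc therefore changes the degree by $\pm2$, so we can make the degree $1$.
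\end{proof}

For $Y=\RP^d$, the map $g$ induces a quasi-isomorphism of finite free $\Z[\Z/2]$-complexes. So $g$ is an integral homology equivalence, and its suspension is a homotopy equivalence. This completes the proof of Theorem~\ref{A}. With Wu's formula we get the following.

\begin{COR}
Let $C$ be a component of dimension $d$ as in Theorem~\ref{A}, and let $y=x|_C$. Then $H^*(C;\F_2)=\F_2[y]/(y^{d+1})$ and $w(TC)=(1+y)^{d+1}$. In all degrees,
\[ \mathrm{Sq}^jy^k=\binom kjy^{k+j},\qquad Q_iy^k=k\,y^{k+2^{i+1}-1},\qquad q_i(TC)=(d+1)\,y^{2^{i+1}-1}. \]
\end{COR}

For $n$ odd and $d=n-1$, this contains the identities of \cite[Thm.~D]{Bon}.

\subsection{Realization}\label{s:real}
We write $\nu(C)$ for a closed tubular neighbourhood of $C$, and use $\operatorname{Wh}(\Z/2)=0$ and the $s$-cobordism theorem \cite{MilW}.

\begin{LEM}\label{lem:plus}
Let $n\ge5$, and let $C\subset\RP^n$ be a hypersurface with $\tilde C$ a homology sphere. Then $C$ has an embedding in $\RP^n$ with contractible exterior.
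\end{LEM}

\begin{proof}
By Alexander duality, $\tilde C$ cuts $S^n$ into two acyclic pieces. By the Lefschetz theorem, the antipodal map exchanges them. So the exterior $W$ of $C$ is acyclic and lifts to $S^n$.

We perform the plus construction in the interior of $W$, as in \cite{Ker}. Attach $2$-handles to $W\times[0,1]$ along generators of $\pi_1W$, framed so that the result $Y_1$ is stably parallelizable. Then $\pi_2Y_1=H_2Y_1=H_2(Y_1,W)$ is free. The dual handles have index $n-1\ge4$, so a basis is represented by disjoint embedded spheres in the top of $Y_1$. Their normal bundles are trivial. Attach $3$-handles along them. We get a contractible cobordism $Y$, relative to the boundary, from $W$ to some $W'$. All dual handles have index at least $3$, so $W'$ is simply connected. It is acyclic by duality, and hence contractible.

Now $Z=(\nu(C)\times[0,1])\cup Y$ is a cobordism from $\RP^n$ to $\nu(C)\cup W'$. The $2$-handles are attached along loops which are null-homotopic in $\RP^n$, so both ends have the same fundamental group as $Z$. By excision, $H_*(\tilde Z,S^n)=H_*(Y,W)^{\oplus2}=0$. With duality this shows that $Z$ is an $h$-cobordism. Thus $\nu(C)\cup W'\cong\RP^n$.
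\end{proof}

\begin{THM}[Classification]\label{thm:class}
Let $C_1,\dots,C_r$ be closed connected manifolds of dimensions $d_1\ge\dots\ge d_r$, with $\sum(d_i+1)\le n+1$. Exclude the cases $d_1=n-2\ge3$ and $(n,d_1)=(4,3)$. Then $\bigsqcup C_i$ occurs if and only if all of the following hold.
\begin{enumerate}
\item $\sum(d_i+1)=n+1$.
\item Every $C_i$ is a homology projective space.
\item $C_1$ embeds in $\RP^n$ so that its preimage in $S^n$ is a homology sphere.
\end{enumerate}
\end{THM}

\begin{proof}
Necessity is Theorem~\ref{thm:sphere}. For sufficiency, the case $d_1=n$ is trivial. By Lemma~\ref{lem:deg} and Theorem~\ref{thm:replace}, a clean component $\RP^{d_i}$ can be replaced by $C_i$ whenever $2d_i<n$ or $d_i\le2$. The inequality $2d_i<n$ holds for all $i\ge2$.

A quadratic form with eigenvalues of multiplicities $d_i+1$ defines a Morse--Bott function on $\RP^n$ with critical set $\bigsqcup\RP^{d_i}$. This settles the case where $2d_1<n$ or $d_1\le2$.

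In the remaining case put $e=n-1-d_1$. Then $n\ge5$, $2e+1\le n$, $d_1\ge3$ and $e\ne1$. We claim that there is a decomposition
\[ \RP^n=\nu(C_1)\cup V\cup\nu(\RP^e) \]
for some embeddings, such that $\partial_+V=\partial\nu(\RP^e)\hookrightarrow V$ is a homotopy equivalence. For $e=0$, remove a ball from the contractible exterior given by Lemma~\ref{lem:plus}. For $e\ge2$, let $W$ be the exterior of $C_1$. Its double cover is simply connected by general position, and has the homology of $S^e$ by Alexander duality. Lemma~\ref{lem:deg} gives a homotopy equivalence $\RP^e\to W$, which we may take to be an embedding in the interior. Its codimension is at least $4$, so $\pi_1\partial_+V=\pi_1V=\Z/2$. Excision in the double cover proves the claim.

By Theorem~\ref{thm:high}, $V$ is displaceable. Extend a height function on $V$ radially over the two tubes, with a Morse--Bott minimum along $C_1$ and maximum along $\RP^e$. Perturb it near $\RP^e$ by a Morse--Bott function on $\RP^e$ with critical set $\bigsqcup_{i\ge2}\RP^{d_i}$. By Corollary~\ref{cor:real}, $C_1\sqcup\bigsqcup_{i\ge2}\RP^{d_i}$ occurs. Finally replace each $\RP^{d_i}$ by $C_i$.
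\end{proof}

Theorem~\ref{B} is the case $r=2$, $d_2=0$.

\begin{THM}[Counterexamples]\label{thm:counter}
Let $A$ be a compact contractible manifold of dimension $n\ge5$, or Mazur's contractible manifold \cite{Maz} if $n=4$. Then $\{p\}\sqcup(\RP^{n-1}\#\partial A)$ occurs.
\end{THM}

\begin{proof}
The product $A\times[0,1]$ is a ball, by the $h$-cobordism theorem for $n\ge5$ and by \cite{Maz} for $n=4$. So the double of $A$ is $S^n$. The connected sum of pairs $(\RP^n,\RP^{n-1})\#(S^n,\partial A)$ embeds $C=\RP^{n-1}\#\partial A$ in $\RP^n$. Its exterior $W$ is a boundary connected sum of two copies of $A$. Let $V$ be $W$ minus an open ball.

For $n\ge5$, Theorem~\ref{thm:high} applies to $V$ with $\partial_+V=S^{n-1}$. Mazur's manifold has one handle of each index $0,1,2$, and changing one crossing in the clasp of its attaching circle gives $S^1\times\mathrm{pt}\subset S^1\times S^2$. So for $n=4$, with $\partial_-V=S^3$, the cobordism $V$ is a composite of two cobordisms as in Theorem~\ref{thm:mazur}. In both cases $V$ is displaceable. Extend a height function radially over the ball and $\nu(C)$, and apply Corollary~\ref{cor:real}.
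\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
For $n\le3$, Theorem~\ref{thm:sphere} gives $C\cong\RP^{n-1}$. For $n\ge4$ we have $\pi_1(\RP^{n-1}\#\partial A)=\Z/2*\pi_1\partial A$, which is infinite when $\pi_1\partial A\neq1$. The boundary of Mazur's manifold is not simply connected \cite{Maz}. By \cite{Ker}, there are homology $4$-spheres which are not simply connected, and every homology $4$-sphere bounds a contractible manifold. Also by \cite{Ker}, in each dimension at least $5$, every finitely presented group with $H_1=H_2=0$ is the fundamental group of a homology sphere. This homology sphere bounds a contractible manifold after connected sum with a homotopy sphere. Now apply Theorem~\ref{thm:counter}.
\end{proof}

\begin{RMK}[Remaining questions]\leavevmode
\begin{enumerate}
\item For $n=4$, Theorem~\ref{A} gives a necessary condition on $C$ and Theorem~\ref{thm:counter} gives examples. We do not know whether the condition is sufficient.
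\item Theorem~\ref{thm:class} leaves open the case $d_1=n-2\ge3$, where $C_1$ may be knotted.
\item Theorem~\ref{B} concerns $C$ as an abstract manifold. For $n\ge5$, its proof realizes every hypersurface with contractible exterior as an actual subset of $L$. We do not know whether the exterior can be acyclic without being contractible.
\end{enumerate}
\end{RMK}

\begin{thebibliography}{99}
\bibitem{BK} K.~Blakey and R.~Krutowski. On the strong Arnold conjecture for Grassmannians. arXiv:2611.09694, 2026.
\bibitem{Bon} C.~M. Bonciocat. Floer homotopy theory for monotone Lagrangians. arXiv:2506.17431, 2025.
\bibitem{Cha} M.~Chaperon. Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens. \emph{C. R. Acad. Sci. Paris} 298, 1984.
\bibitem{Dam} M.~Damian. On the stable Morse number of a closed manifold. \emph{Bull. London Math. Soc.} 34, 2002.
\bibitem{EG} Y.~Eliashberg and M.~Gromov. Lagrangian intersection theory: finite-dimensional approach. \emph{Amer. Math. Soc. Transl. Ser. 2} 186, 1998.
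\bibitem{FQ} M.~Freedman and F.~Quinn. \emph{Topology of 4-Manifolds}. Princeton University Press, 1990.
\bibitem{Giv} A.~Givental. Nonlinear generalization of the Maslov index. \emph{Adv. Soviet Math.} 1, 1990.
\bibitem{Ker} M.~Kervaire. Smooth homology spheres and their fundamental groups. \emph{Trans. Amer. Math. Soc.} 144, 1969.
\bibitem{Lau} F.~Laudenbach. A proof of Morse's theorem about the cancellation of critical points. \emph{C. R. Math. Acad. Sci. Paris} 351, 2013.
\bibitem{Maz} B.~Mazur. A note on some contractible 4-manifolds. \emph{Ann. of Math.} 73, 1961.
\bibitem{MR} M.~Mazzucchelli and M.~Radeschi. On the structure of Besse convex contact spheres. arXiv:2012.05389, 2020.
\bibitem{Mil} J.~Milnor. \emph{Lectures on the $h$-Cobordism Theorem}. Princeton University Press, 1965.
\bibitem{MilW} J.~Milnor. Whitehead torsion. \emph{Bull. Amer. Math. Soc.} 72, 1966.
\bibitem{OAI} OpenAI. A nondegenerate counterexample to the Morse-number Arnold bound. Preprint, github.com/openai/math, 2026.
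\bibitem{Poz} M.~Po\'zniak. Floer homology, Novikov rings and clean intersections. \emph{Amer. Math. Soc. Transl. Ser. 2} 196, 1999.
\bibitem{The} D.~Th\'eret. Rotation numbers of Hamiltonian isotopies in complex projective spaces. \emph{Duke Math. J.} 94, 1998.
\bibitem{Wall} C.~T.~C. Wall. Geometrical connectivity I. \emph{J. London Math. Soc. (2)} 3, 1971.
\end{thebibliography}

\end{document}
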